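\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\Sm}{\mathfrak S_m}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}
\title{A saturation theorem for plethysm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05E05, 05E10; Secondary: 16G20, 17B10}
\keywords{plethysm, saturation, hives, Casimir operators, quivers, free Lie algebras}

\begin{abstract}
Let $\mu$ be a partition of $m\geq5$. For all partitions $\la,\nu$ and every $N\geq 2m(m-2)$, we determine whether $s_{N\nu}$ occurs in the plethysm $s_\mu\circ s_{N\la}$. The bound on $N$ is independent of $\la$ and $\nu$, and is optimal up to a factor $4$. We also prove that the symmetric group acts faithfully on every multiplicity space of dimension at least two in the $m$th tensor power of an irreducible $GL_n$-module. This extends Klyachko's theorem on free Lie algebras from the natural module to all irreducible modules.
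\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Products and plethysms of Schur functions describe tensor products and compositions of representations of general linear groups. For products it is known which Schur functions occur. By the saturation theorem of Knutson and Tao \cite{KT}, the nonvanishing of a Littlewood-Richardson coefficient is unaffected when its three partitions are multiplied by a positive integer. Together with Klyachko's work \cite{Kl2}, this reduces nonvanishing to the linear inequalities of Horn.

Much less is known for the plethysm $s_\mu\circ s_\la$. The plethystic Murnaghan-Nakayama rule \cite{DLT} and its spin analog, due to Cao, Jing and Liu \cite{CJL}, treat plethysms whose outer function is a power sum. Passing from power sums to $s_\mu$ introduces cancellation, which hides the constituents that survive. A positive rule is known for $|\mu|=2$ \cite{CL}, the general case is Stanley's Problem 9 \cite{St}, and deciding nonvanishing is NP-hard \cite{FI}. For $\mu\vdash m$ and $|\nu|=m|\la|$, put
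\begin{align}\label{e:ac}
a_\mu(N)=\langle s_\mu\circ s_{N\la},s_{N\nu}\rangle,\qquad c(N)=\langle s_{N\la}^{\,m},s_{N\nu}\rangle=\sum_{\mu\vdash m}d_\mu a_\mu(N),
\end{align}
where $d_\mu$ is the number of standard tableaux of shape $\mu$. B\"urgisser, Christandl and Ikenmeyer \cite{BCI} used sums of squares to show that $a_{(m)}(2)>0$ when $\la$ has one row and $\nu$ has at most $m$ rows, which was Weintraub's conjecture. Again for $\la$ with one row, Kuppel \cite{Ku} proved that $a_\mu(N)\sim d_\mu c(N)/m!$ as $N\to\infty$, with explicit exceptions. This settled a conjecture of Kahle and Micha{\l}ek \cite{KM} that goes back to Howe \cite{H}.

We prove a saturation theorem that covers all three partitions. If $m\geq5$ and $N\geq2m(m-2)$, then (see Theorem \ref{t:main})
\begin{align}\label{e:main}
a_\mu(N)>0\iff
\begin{cases}
c(1)\geq2,&\text{or}\\
c(1)=1,\ \mu=(m)\text{ and $Nr$ is even},&\text{or}\\
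c(1)=1,\ \mu=(1^m)\text{ and $Nr$ is odd}.
\end{cases}
\end{align}
Here $r=\binom m2^{-1}\sum_i(i-1)(\nu_i-m\la_i)$, which is an integer when $c(1)=1$. The right-hand side of \eqref{e:main} can be decided in polynomial time by linear programming. The bound on $N$ does not involve the sizes or the lengths of $\la$ and $\nu$, and it cannot be lowered below $\binom m2+2$. We also place $a_\mu(N)$ between two Littlewood-Richardson coefficients, which gives the asymptotic formula of Kahle, Micha{\l}ek and Kuppel for every inner partition (Corollary \ref{c:sandwich}).

A second result needs no dilation. For $m\geq4$, a Schur function that occurs at least twice in $s_\la^m$ occurs in $s_\mu\circ s_\la$ for some $\mu\neq(m),(1^m)$ (Theorem \ref{t:faithful}). If $\mathrm{Lie}_m$ is the character of the $m$th free Lie power, it follows that for $m=5$ and $m\geq7$,
\begin{align}\label{e:lie}
\langle \mathrm{Lie}_m\circ s_\la,s_\nu\rangle>0\iff\langle s_\la^m,s_\nu\rangle\geq2.
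\end{align}
The case $\la=(1)$ is Klyachko's theorem \cite{Kl1}, which we use in the proof.

Both results come from one inequality for the Casimir operator of two tensor factors (Theorem \ref{t:key}). To prove it we turn the equality case into a statement about Hermitian matrices, and then about a star-shaped quiver as in \cite{DW1,CG}. That statement is refuted by Katz's reduction \cite{Ka}, in the form given by Crawley-Boevey \cite{CB,CB2}. The largest hives of Knutson and Tao make the inequality hold without any dilation, and this is the source of the uniformity in \eqref{e:main}.

Section 2 sets up multiplicity spaces, Casimir operators and hives. Section 3 proves the inequality. Section 4 contains the results without dilation, and Section 5 contains the saturation theorem. A lemma on roots is proved in the appendix.

\section{Preliminaries about multiplicity spaces}
For symmetric functions we follow \cite[Ch.~I]{Mac}. Fix $m\geq3$ and partitions $\la,\nu$ with $|\nu|=m|\la|$. Fix an integer $n\geq2$ larger than their lengths, and let $G=GL_n(\C)$. For $\ka\in\mathbb R^n$ write
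\begin{align*}
\|\ka\|^2=\sum_k\ka_k^2,\qquad b(\ka)=\sum_k(k-1)\ka_k.
\end{align*}

We realize the irreducible $G$-module $V_\la$ as the space of polynomials $f$ on $n\times n$ matrices such that $f(xu)=f(x)\prod_k u_{kk}^{\la_k}$ for all upper triangular $u$. The action is $(gf)(x)=f(g^Tx)$. Then $V_\la^{\otimes m}$ is a space of polynomials in $m$ matrices, and $\Sm$ acts by permuting the matrices. Let $M(\la,\nu)\subset V_\la^{\otimes m}$ be the space of highest weight vectors of weight $\nu$. These spaces are spanned by real polynomials, and
\begin{align*}
M(\la,\nu)\,M(\la',\nu')\subset M(\la+\la',\nu+\nu').
\end{align*}
Put $M_N=M(N\la,N\nu)$, so that $M_0=\C$. By Schur-Weyl duality, $\dim M_N=c(N)$, and the irreducible $\Sm$-module indexed by $\mu$ occurs $a_\mu(N)$ times in $M_N$.

Let $G_{12}$ be the group $G$ acting on the first two tensor factors only. Its isotypic projections preserve $M_N$, so
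\begin{align*}
M_N=\bigoplus_{\ka\in K_N}M_N(\ka),\qquad
K_N=\{\ka:\langle s_{N\la}^2,s_\ka\rangle>0,\ \langle s_\ka s_{N\la}^{m-2},s_{N\nu}\rangle>0\}.
\end{align*}
The Casimir element $\sum_{k,l}E_{kl}E_{lk}$ acts on $V_\ka$ by $\|\ka\|^2-2b(\ka)+(n-1)|\ka|$. Let $\Omega_{ij}=\Omega_{ji}$ be the operator on $M_N$ given by this element acting on the factors $i,j$, minus the scalar $2(n-1)N|\la|$. Then $\sigma\Omega_{ij}\sigma^{-1}=\Omega_{\sigma(i)\sigma(j)}$, and
\begin{align}\label{e:eigen}
\Omega_{12}=\|\ka\|^2-2b(\ka)\quad\text{on }M_N(\ka).
\end{align}
The sum of the Casimir elements of all pairs of factors equals the total Casimir element plus $m-2$ times the sum of those of the single factors. Hence
\begin{align}\label{e:mean}
\sum_{i<j}\Omega_{ij}=\binom m2\omega_N\quad\text{on }M_N,\qquad\omega_N=N^2R-2NB,
\end{align}
where
\begin{align*}
R=\frac{\|\nu\|^2+m(m-2)\|\la\|^2}{\binom m2},\qquad B=\frac{b(\nu)+m(m-2)b(\la)}{\binom m2}.
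\end{align*}
In particular, $\omega_N$ is the average of the eigenvalues of $\Omega_{12}$ on $M_N$. The number $r$ in \eqref{e:main} is $B-2b(\la)$.

Next we describe $K_N$ by hives. Let $\Lambda/\Theta$ be the skew diagram made of $m$ disconnected copies of $\la$, that is,
\begin{align*}
\Theta_{(j-1)n+k}=(m-j)\la_1,\qquad\Lambda_{(j-1)n+k}=(m-j)\la_1+\la_k
\end{align*}
for $1\leq j\leq m$ and $1\leq k\leq n$. Then $s_{N\Lambda/N\Theta}=s_{N\la}^m$. To a Littlewood-Richardson tableau of shape $\Lambda/\Theta$ and content $\nu$ attach the array
\begin{align*}
h(i,k)=\Theta_1+\dots+\Theta_i+\#\{\text{entries}\leq k\text{ in the first $i$ rows}\},\quad 0\leq k\leq i\leq mn.
\end{align*}
This is a bijection onto the integral points of the \emph{hive polytope} $H$, which consists of the real arrays that have the same border and satisfy the rhombus inequalities (see \cite{Bu,PV}). The hive polytope of $(N\la,N\nu)$ is $NH$.

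\begin{prop}[\cite{KT,KTW}]\label{p:hive}
{\rm(1)} If $H\neq\emptyset$, then every linear combination of the entries $h(i,k)$ with nonnegative coefficients attains its maximum on $H$ at an integral point. In particular, if $c(N)>0$ for some $N\geq1$, then $c(1)>0$.

{\rm(2)} If $c(1)=1$, then $c(N)=1$ for all $N$.
\end{prop}
For generic positive coefficients, (1) is the statement through which the saturation theorem is proved; see the proof of \cite[Thm.~2]{Bu}. The general case is a limit, as $H$ has finitely many integral points. Part (2) is Fulton's conjecture. It follows that $c(1)=0$, $c(1)=1$ or $c(1)\geq2$ according as $H$ is empty, a point, or of positive dimension.

For $h\in H$ define $\ka(h)\in\mathbb R^n$ by $\ka(h)_k=h(2n,k)-h(2n,k-1)$, and put $P=\ka(H)$. If $h$ is integral, then $\ka(h)$ is the content of the first two copies of $\la$ in the tableau. The Littlewood-Richardson rule therefore gives
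\begin{align}\label{e:KN}
K_N=\{N\ka(h):h\in H,\ Nh\text{ integral}\}.
\end{align}
Thus $P$ is a rational polytope of weakly decreasing vectors with sum $2|\la|$. Moreover $K_N\subset NP$ and $K_1+K_1\subset K_2$.

\begin{lem}\label{l:vertex}
Let $t\geq0$, and let $\ka$ be a point of $P$ at which $\varphi(\eta)=\|\eta\|^2-t\,b(\eta)$ is maximal. Put $\xi_k=2\ka_k-t(k-1)$. Then $\xi\cdot\eta<\xi\cdot\ka$ for all $\eta\in P\setminus\{\ka\}$, and $\ka\in K_1$.
\end{lem}
\begin{proof}
The first claim follows from $\varphi(\eta)-\varphi(\ka)=\xi\cdot(\eta-\ka)+\|\eta-\ka\|^2$. Up to an additive constant, $\xi\cdot\ka(h)$ equals $\sum_{k<n}(\xi_k-\xi_{k+1})h(2n,k)$, and these coefficients are nonnegative. By Proposition \ref{p:hive} the maximum is attained at an integral hive $h$. The first claim forces $\ka(h)=\ka$.
\end{proof}

\section{An inequality for the Casimir operators}
\subsection{A trace function on the star quiver}
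Let $\Gamma$ be the quiver with a central vertex $o$ and vertices $(j,k)$ for $0\leq j\leq m$, $1\leq k\leq n-1$. Its arrows are $(j,k)\to(j,k+1)$, where $(j,n)$ means $o$. The group $\Sm$ permutes the arms $1,\dots,m$ and fixes the arm $0$. Write $t(a)$ and $h(a)$ for the tail and head of an arrow $a$, and put
\begin{align*}
\langle\beta,\ga\rangle_\Gamma=\sum_i\beta_i\ga_i-\sum_a\beta_{t(a)}\ga_{h(a)},\qquad(\beta,\ga)=\langle\beta,\ga\rangle_\Gamma+\langle\ga,\beta\rangle_\Gamma.
\end{align*}
Let $q(\ga)=\langle\ga,\ga\rangle_\Gamma$ and $p(\ga)=1-q(\ga)$, and let $\epsilon_i$ be the coordinate vectors. The form $q$ is positive definite on vectors supported on a disjoint union of paths.

Given a dimension vector $\ga$, consider families $(x,y)$ of linear maps $x_a:\C^{\ga_{t(a)}}\to\C^{\ga_{h(a)}}$ and $y_a:\C^{\ga_{h(a)}}\to\C^{\ga_{t(a)}}$. The moment map
\begin{align*}
\Phi_\ga(x,y)_i=\sum_{h(a)=i}x_ay_a-\sum_{t(a)=i}y_ax_a
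\end{align*}
takes values in the space of tuples of matrices with total trace zero. For a tuple of scalars $\theta=(\theta_i)$, put $Z(\theta,\ga)=\Phi_\ga^{-1}(\theta)$. Its points are the modules of dimension $\ga$ over the deformed preprojective algebra $\Pi^\theta$. Let $\Sigma_\theta$ be the set of dimension vectors of simple $\Pi^\theta$-modules.

\begin{prop}[{\cite[Thms.~1.1, 1.2, Lem.~7.2]{CB}}]\label{p:CB}
{\rm(1)} We have $\ga\in\Sigma_\theta$ if and only if $\ga$ is a positive root, $\theta\cdot\ga=0$, and $p(\ga)>\sum_sp(\beta_s)$ whenever $\ga$ is a sum of two or more positive roots $\beta_s$ with $\theta\cdot\beta_s=0$. In this case $Z(\theta,\ga)$ is irreducible.

{\rm(2)} If $\ga\in\Sigma_0$, then $\Phi_\ga$ is flat.

{\rm(3)} If $\ga\in\Sigma_\theta$, $\ga\neq\epsilon_i$ and $(\ga,\epsilon_i)>0$, then $\theta_i\neq0$.
\end{prop}

When $\theta_i\neq0$, the reflection functor of \cite[\S5]{CH} is an equivalence from $\Pi^\theta$-modules to $\Pi^{\theta'}$-modules, where $\theta'_l=\theta_l-(\epsilon_i,\epsilon_l)\theta_i$. It sends dimension $\ga$ to $\ga-(\ga,\epsilon_i)\epsilon_i$, and it is defined as follows. Let $U$ be the direct sum of the spaces at the neighbors of $i$. Collect the maps at $i$, with signs, into $\iota:\C^{\ga_i}\to U$ and $\pi:U\to\C^{\ga_i}$ so that the equation at $i$ reads $\pi\iota=\theta_i$. The new space at $i$ is $\ker\pi$, the new $\iota$ is the inclusion, and the new $\pi$ is $\iota\pi-\theta_i$. Nothing else changes. In particular:
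\begin{itemize}
\item[$(*)$] A composite of two maps through $i$ is unchanged if its ends are distinct, and changes by the scalar $\pm\theta_i$ if its ends coincide.
\end{itemize}

Let $x_j,y_j$ be the maps on the arrow $(j,n-1)\to o$. Define
\begin{align*}
A_j=x_jy_j,\qquad W=\tr(A_1A_2).
\end{align*}
The following lemma is proved in the appendix.

\begin{lem}\label{l:fund}
Let $m\geq4$. Suppose that $\ga\in\Sigma_\theta$ is $\Sm$-invariant and that $(\ga,\epsilon_i)\leq0$ for all $i$. Then $\ga_o\geq2$, $\ga_{(j,n-1)}\geq1$ for $1\leq j\leq m$, and $\ga\in\Sigma_0$.
\end{lem}

\begin{prop}\label{p:W}
Let $m\geq4$. If $\theta$ and $\ga\in\Sigma_\theta$ are $\Sm$-invariant and $q(\ga)\leq0$, then $W$ is not constant on $Z(\theta,\ga)$.
\end{prop}
\begin{proof}
Take a counterexample $(\theta,\ga)$ with $\sum_i\ga_i$ minimal.

{\bf Step 1.} We claim that $(\ga,\epsilon_i)\leq0$ for all $i$. Suppose that $(\ga,\epsilon_i)>0$. Since $q(\ga)\leq0$, we have $\ga\neq\epsilon_i$, so $\theta_i\neq0$. The vertices in the $\Sm$-orbit of $i$ are pairwise nonadjacent, so we may reflect at all of them in turn. The result is an invariant pair $(\theta',\ga')$ with $\ga'\in\Sigma_{\theta'}$, $q(\ga')=q(\ga)$ and $\sum\ga'_l<\sum\ga_l$.

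Each reflection changes $W$ by a constant. At $o$ this follows from $(*)$ and $W=\tr\big((y_1x_2)(y_2x_1)\big)$. At $(1,n-1)$, the matrix $A_1$ changes by a fixed scalar, so $W$ changes by a fixed multiple of $\tr A_2$. Taking traces of the equations on the second arm gives $\tr A_2=-\sum_k\theta_{(2,k)}\ga_{(2,k)}$, which is constant. The vertex $(2,n-1)$ is treated in the same way, and the other reflections do not affect $W$. Hence $(\theta',\ga')$ is a smaller counterexample, which proves the claim.

{\bf Step 2.} By Lemma \ref{l:fund} and Proposition \ref{p:CB}(2), $\Phi_\ga$ is flat. So the variety $\{(x,y,t):\Phi_\ga(x,y)=t\theta\}$ is flat over the $t$-line, and its part with $t\neq0$ is dense. Let $W_0$ be the value of $W$ on $Z(\theta,\ga)$. Replacing $y$ by $t^{-1}y$ shows that $W=t^2W_0$ on this dense part. Therefore $W=0$ on $Z(0,\ga)$.

However, Lemma \ref{l:fund} lets us choose rank one maps $x_j,y_j$ for $1\leq j\leq4$ with $y_jx_j=0$ and
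\begin{align*}
A_1=E_{12},\qquad A_2=E_{21},\qquad A_3=-E_{12},\qquad A_4=-E_{21}.
\end{align*}
Setting all other maps equal to zero gives a point of $Z(0,\ga)$ with $W=1$. This is a contradiction.
\end{proof}

\subsection{The inequality}
\begin{thm}\label{t:key}
If $m\geq4$ and $c(1)\geq2$, then $\|\ka\|^2>R$ for some $\ka\in K_1$.
\end{thm}
\begin{proof}
Suppose not. By Lemma \ref{l:vertex} with $t=0$, we have $\|\eta\|^2\leq R$ on all of $P$.

{\bf Step 1: Hermitian matrices.} Let $\mathcal X$ be the set of $m$-tuples of Hermitian $n\times n$ matrices $A_j$ with spectrum $\la$ whose sum has spectrum $\nu$. We show that $\tr(A_1A_2)$ is constant on $\mathcal X$.

The possible spectra of a given number of Hermitian matrices and of their sum form a rational polyhedral cone. A tuple of partitions lies in this cone if and only if the corresponding Littlewood-Richardson coefficient is nonzero \cite{Kl2,KT,F}. Apply this to $A_1,A_2$ and to $A_1+A_2,A_3,\dots,A_m$. We find that the spectrum of $A_1+A_2$ lies in a rational polytope, each rational point of which lies in $N^{-1}K_N$ for some $N$. So the spectrum lies in $P$, and the same holds for every $A_i+A_j$. Thus $\tr(A_i+A_j)^2\leq R$ for all $i<j$. On the other hand,
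\begin{align*}
\sum_{i<j}\tr(A_i+A_j)^2=\|\nu\|^2+m(m-2)\|\la\|^2=\binom m2R.
\end{align*}
Hence every term equals $R$, and $\tr(A_1A_2)=R/2-\|\la\|^2$ on $\mathcal X$.

{\bf Step 2: an invariant imaginary root.} Put $\la^{(j)}=\la$ for $1\leq j\leq m$, and $\la^{(0)}_k=\nu_1-\nu_{n+1-k}$. Define
\begin{align*}
\alpha_o=n,\quad\alpha_{(j,k)}=k,\qquad\theta_o=\nu_1,\quad\theta_{(j,k)}=\la^{(j)}_{k+1}-\la^{(j)}_k.
\end{align*}
The semi-invariants of weight $\prod_i\det(g_i)^{\theta_i}$ on the $\alpha$-dimensional representations of $\Gamma$ form a space of dimension $c(1)$ \cite{DW1,CG}. So a general representation of dimension $\alpha$ is $\theta$-semistable in the sense of King \cite{Ki}. Let $\ga^1,\dots,\ga^s$ be the distinct dimension vectors of its stable Jordan-H\"older factors. By \cite[\S\S3--4]{DW3} they are Schur roots, and they can be ordered so that
\begin{align}\label{e:schur}
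\langle\ga^i,\ga^j\rangle_\Gamma=0\qquad(i<j).
\end{align}

Suppose that $q(\ga^i)=1$ for every $i$. A stable representation of dimension $\ga^i$ then has an open orbit, so it is unique. All general representations of dimension $\alpha$ therefore have the same factors. By \cite[Prop.~3.2]{Ki}, any two semi-invariants of weight $\theta$ are then proportional, contrary to $c(1)\geq2$. Hence some $\ga=\ga^i$ has $q(\ga)\leq0$.

This $\ga$ is $\Sm$-invariant. Indeed, $\Sm$ fixes $\alpha$ and $\theta$, so it permutes $\ga^1,\dots,\ga^s$. Suppose that $\tau\ga\neq\ga$ for a transposition $\tau$. Then $\langle\ga,\tau\ga\rangle_\Gamma=\langle\tau\ga,\ga\rangle_\Gamma$, and both vanish by \eqref{e:schur}. So $q(\ga-\tau\ga)=2q(\ga)\leq0$. But $\ga-\tau\ga$ is a nonzero vector that vanishes at $o$, and $q$ is positive on such vectors.

{\bf Step 3: $W$ is constant on $Z(\theta,\ga)$.} Call a point $(x,y)$ \emph{Hermitian} if $y_a=x_a^*$ for all $a$. Every $\theta$-stable representation is isomorphic to some $x$ with $\Phi(x,x^*)=\theta$ \cite[Prop.~6.5]{Ki}. Such a point $(x,x^*)$ is a simple $\Pi^\theta$-module, because the orthogonal complement of a submodule is a submodule and $x$ is indecomposable. In particular $\ga\in\Sigma_\theta$.

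Consider a Hermitian point of $Z(\theta,\alpha)$, and let $x_{j,k}$ be its map leaving $(j,k)$. The equations on the $j$th arm show, by induction on $k$, that $x_{j,k}x_{j,k}^*$ has spectrum
\begin{align*}
(\la^{(j)}_1-\la^{(j)}_{k+1},\dots,\la^{(j)}_k-\la^{(j)}_{k+1},0).
\end{align*}
So $A_j$ has spectrum $\la^{(j)}$. The equation at $o$ is $A_0+\dots+A_m=\nu_1$, and hence $(A_1,\dots,A_m)\in\mathcal X$.

Now fix a Hermitian point for each Jordan-H\"older factor except one of dimension $\ga$. Their direct sum with any Hermitian point of $Z(\theta,\ga)$ is a Hermitian point of $Z(\theta,\alpha)$. As $W$ is additive, Step 1 shows that it is constant on the Hermitian points of $Z(\theta,\ga)$.

The Hermitian points form a real form of the source of $\Phi_\ga$, and $\Phi_\ga$ maps it to the real form of the target given by Hermitian matrices. At a simple module the stabilizer consists of scalars, so $\Phi_\ga$ is a submersion there. Thus the Hermitian points of $Z(\theta,\ga)$ include a smooth real point, and they are Zariski dense in this irreducible variety. So $W$ is constant on $Z(\theta,\ga)$, contrary to Proposition \ref{p:W}.
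\end{proof}

\section{Faithfulness of multiplicity spaces}
\subsection{A realization by polynomials in $m$ variables}
We evaluate highest weight vectors on the flags osculating a rational normal curve, a device familiar from Schubert calculus \cite{EH}. Let $e=\sum_kE_{k,k+1}$. For each partition $\alpha$ of length at most $n$ fix a highest weight vector $v_\alpha\in V_\alpha$. For $v\in V_\alpha$, let $\pi_z(v)$ be the coefficient of $v_\alpha$ in the weight decomposition of $\exp(ze)v$. If $v$ has weight $\eta$, then $\pi_z(v)$ is a multiple of $z^{b(\eta)-b(\alpha)}$.

\begin{lem}\label{l:three}
Suppose that $V_\ga$ occurs in $V_\alpha\otimes V_\beta$, and put $d=b(\ga)-b(\alpha)-b(\beta)$. There is a $G$-embedding $\iota:V_\ga\to V_\alpha\otimes V_\beta$ such that, for all $v\in V_\ga$,
\begin{align*}
(\pi_{z_1}\otimes\pi_{z_2})(\iota v)\equiv(z_1-z_2)^d\,\pi_{z_2}(v)\pmod{(z_1-z_2)^{d+1}}.
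\end{align*}
\end{lem}
\begin{proof}
For any $\iota$, the left-hand side equals $(\pi_{z_1-z_2}\otimes\pi_0)(\iota\exp(z_2e)v)$. The component of $\exp(z_2e)v$ of weight $\eta$ contributes a multiple of $(z_1-z_2)^{d+b(\eta)-b(\ga)}$, and $b(\eta)>b(\ga)$ unless $\eta=\ga$. So it suffices to find $\iota$ with $(\pi_1\otimes\pi_0)(\iota v_\ga)\neq0$ and to rescale it.

Write $\iota v_\ga=u\otimes v_\beta+\cdots$, where the second factors of the omitted terms have lower weight. We need $\pi_1(u)\neq0$. By \cite{PRV}, as $\iota$ runs over all $G$-maps, $u$ runs over the nonzero space
\begin{align*}
U=\{u\in V_\alpha\text{ of weight }\ga-\beta:\ E_{k,k+1}^{\beta_k-\beta_{k+1}+1}u=0\text{ for all }k\}.
\end{align*}
In the dual canonical basis of $V_\alpha$, each $E_{k,k+1}$ has a nonnegative matrix, and the kernel of each of its powers is spanned by basis vectors \cite[Ch.~14]{L}. Hence $U$ contains a basis vector $u$. If a nonnegative combination of basis vectors is killed by $e$, then it is killed by every $E_{k,k+1}$, so it is a multiple of $v_\alpha$. It follows that $e^du$ is a nonzero multiple of $v_\alpha$, that is, $\pi_1(u)\neq0$.
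\end{proof}

For $f\in M_1$ put $\pi(f)=(\pi_{z_1}\otimes\cdots\otimes\pi_{z_m})(f)$. The map $\pi:M_1\to\C[z_1,\dots,z_m]$ is $\Sm$-equivariant, and $\pi(f)$ is homogeneous of degree
\begin{align*}
b(\nu)-m\,b(\la)=\binom m2\big(B-2b(\la)\big).
\end{align*}

\begin{lem}\label{l:order}
For each $\ka\in K_1$ there is $f\in M_1(\ka)$ such that $\pi(f)$ is nonzero and vanishes to order exactly $b(\ka)-2b(\la)$ on $z_1=z_2$.
\end{lem}
\begin{proof}
Choose partitions $\ka^1=\la,\ \ka^2=\ka,\ \ka^3,\dots,\ka^m=\nu$ such that $V_{\ka^{i}}$ occurs in $V_{\ka^{i-1}}\otimes V_\la$. Put $f_m=v_\nu$, and obtain $f_{i-1}\in V_{\ka^{i-1}}\otimes V_\la^{\otimes(m-i+1)}$ from $f_i$ by applying the embedding of Lemma \ref{l:three} to the first factor. Let $g_i=(\pi_{z_i}\otimes\cdots\otimes\pi_{z_m})(f_i)$. Then $g_m=1$, and $g_i$ is the leading coefficient in the expansion of $g_{i-1}$ in powers of $z_{i-1}-z_i$, with the exponent given by Lemma \ref{l:three}. So all $g_i$ are nonzero, and $f=f_1$ has the required property.
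\end{proof}

\subsection{The action of $\Sm$}
\begin{thm}\label{t:faithful}
Let $m\geq4$. If $\langle s_\la^m,s_\nu\rangle\geq2$, then $s_\nu$ occurs in $s_\mu\circ s_\la$ for some $\mu\neq(m),(1^m)$. In particular, for $m\geq5$ the group $\Sm$ acts faithfully on $M(\la,\nu)$, and $\langle s_\la^m,s_\nu\rangle\geq m-1$.
\end{thm}
\begin{proof}
Suppose that the alternating group acts trivially on $M_1$. It is transitive on pairs, so all the $\Omega_{ij}$ coincide on $M_1$. By \eqref{e:eigen} and \eqref{e:mean},
\begin{align}\label{e:level1}
\|\ka\|^2-2b(\ka)=R-2B\qquad\text{for all }\ka\in K_1.
\end{align}
Given $\ka\in K_1$, take $f$ as in Lemma \ref{l:order}. The nonzero polynomial $\pi(f)$ is invariant under the alternating group, so it is divisible by $\prod_{i<j}(z_i-z_j)^{b(\ka)-2b(\la)}$. Comparing degrees gives $b(\ka)\leq B$. Then \eqref{e:level1} gives $\|\ka\|^2\leq R$ for all $\ka\in K_1$, contrary to Theorem \ref{t:key}.

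For $m\geq5$, every irreducible $\Sm$-module other than the trivial and sign modules is faithful and has dimension at least $m-1$.
\end{proof}

\begin{cor}\label{c:lie}
Let $m=5$ or $m\geq7$. Then $V_\nu$ occurs in the degree $m$ part of the free Lie algebra on $V_\la$ if and only if it occurs at least twice in $V_\la^{\otimes m}$.
\end{cor}
\begin{proof}
For these $m$, the function $\mathrm{Lie}_m$ contains exactly the $s_\mu$ with $\mu\neq(m),(1^m)$ \cite{Kl1}. Such $\mu$ have $d_\mu\geq2$. Now use \eqref{e:ac} and Theorem \ref{t:faithful}.
\end{proof}

The case of multiplicity one has a closed form.

\begin{prop}\label{p:rigid}
Suppose that $c(1)=1$. Then $r$ is a nonnegative integer. The space $M_N$ is the trivial module if $Nr$ is even, and the sign module if $Nr$ is odd.
\end{prop}
\begin{proof}
Let $M_1=\C f$ and $K_1=\{\ka\}$. By Proposition \ref{p:hive}(2), $M_N=\C f^N$ and $K_N=\{N\ka\}$. So \eqref{e:eigen} and \eqref{e:mean} give $N^2\|\ka\|^2-2Nb(\ka)=N^2R-2NB$ for all $N$. Hence $b(\ka)=B$ and $r=b(\ka)-2b(\la)$. By Lemma \ref{l:order}, $\pi(f)$ vanishes to order exactly $r$ on $z_1=z_2$. Therefore the transposition $(1\,2)$ multiplies $f$ by $(-1)^r$.
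\end{proof}

\begin{exmp}
Theorem \ref{t:faithful} fails for $m=3$. For $\la=(2,1)$ and $\nu=(3,3,3)$, the space $M_1$ is the space of invariant trilinear forms on $\mathfrak{sl}_3$. It is spanned by one symmetric form and one alternating form.
\end{exmp}

\section{A saturation theorem for plethysm}
Throughout this section $m\geq5$ and $N_0=2m(m-2)$.

\subsection{Separating the elements of $\Sm$}
We first find an invariant vector that is not an eigenvector of $\Omega_{12}$. As in \cite{BCI}, it is a sum of squares of real polynomials.

\begin{lem}\label{l:inv}
If $c(1)\geq2$, there is an $\Sm$-invariant $f\in M_2$ with $\Omega_{12}f\neq\omega_2f$.
\end{lem}
\begin{proof}
Take $\ka\in K_1$ and $\xi$ as in Lemma \ref{l:vertex} with $t=1$. By \eqref{e:eigen}, the largest eigenvalue of $\Omega_{12}$ on $M_2$ is its value on $M_2(2\ka)$. Choose a nonzero real $g\in M_1(\ka)$ and put
\begin{align*}
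f=\sum_{\sigma\in\Sm}(\sigma g)^2.
\end{align*}

We claim that $f$ has a nonzero component in $M_2(2\ka)$. The vector $\xi$ is strictly decreasing, and $\ka$ is the only point of $P$ where $\xi$ is maximal. So every weight $\eta$ of the $G_{12}$-module generated by $M_N$ satisfies $\xi\cdot\eta\leq N\xi\cdot\ka$. Equality holds only for $\eta=N\ka$, and this weight occurs only in the isotypic component of $V_{N\ka}$. Denote weight components for $G_{12}$ by subscripts. As $g$ lies in the isotypic component of $V_\ka$, there is a real $u\in G_{12}$ with $(ug)_\ka\neq0$. Then
\begin{align*}
(uf)_{2\ka}=\sum_{\sigma\in\Sm}\big((u\sigma g)_\ka\big)^2\neq0,
\end{align*}
since this is a sum of squares of real polynomials that are not all zero. The claim follows.

Now suppose that $\Omega_{12}f=\omega_2f$. By the claim, the largest eigenvalue of $\Omega_{12}$ on $M_2$ equals the average eigenvalue $\omega_2$. So all eigenvalues equal $\omega_2$, that is,
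\begin{align*}
\|\eta\|^2-b(\eta)=R-B\qquad\text{for all }\eta\in\tfrac12K_2.
\end{align*}
The left-hand side is strictly convex, and $\frac12K_2\supset\frac12(K_1+K_1)$. Hence $K_1=\{\ka\}$. Then $\Omega_{12}$ is a scalar on $M_1$, so that $\|\ka\|^2-2b(\ka)=R-2B$ as well. The two equations give $\|\ka\|^2=R$, contrary to Theorem \ref{t:key}.
\end{proof}

\begin{prop}\label{p:delta}
Suppose that $c(1)\geq2$, and let $g$ be any nonzero polynomial in the $m$ matrices. There are $u\in M_{N_0}$ and a point $x$ such that $g(x)\neq0$, $u(x)\neq0$, and $(\sigma u)(x)=0$ for all $\sigma\neq1$ in $\Sm$.
\end{prop}
\begin{proof}
Take $f$ as in Lemma \ref{l:inv}, and put $w_{ij}=(\Omega_{ij}-\omega_2)f\in M_2$. These polynomials are nonzero and satisfy $\sigma w_{ij}=w_{\sigma(i)\sigma(j)}$. Their sum over $i<j$ is zero by \eqref{e:mean}, so they are not all equal. As $m\geq5$, the subgroup $\mathfrak S_2\times\mathfrak S_{m-2}$ is maximal in $\Sm$. It is therefore the full stabilizer of $w_{12}$, and the $\binom m2$ polynomials $w_{ij}$ are pairwise distinct.

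Choose $x$ such that $f(x)g(x)\neq0$ and the numbers $t_{ij}=w_{ij}(x)/f(x)$ are pairwise distinct. Define $u=u_1u_2u_3$, where
\begin{align*}
u_1&=\prod_{\{i,j\}\neq\{1,2\}}(w_{12}-t_{ij}f),\\
u_2&=\prod_{j=4}^m(w_{13}-t_{1j}f)\prod_{j=3}^m(w_{13}-t_{2j}f),\\
u_3&=\prod_{4\leq i<j\leq m}(w_{1i}-t_{1j}f).
\end{align*}
There are $\binom m2-1+(2m-5)+\binom{m-3}2=m(m-2)$ factors. Each lies in $M_2$ and is nonzero at $x$. Hence $u\in M_{N_0}$ and $u(x)\neq0$.

Suppose that $(\sigma u)(x)\neq0$. The factor $u_1$ forces $\sigma\{1,2\}=\{1,2\}$. The factor $u_2$ then forces $\sigma\{1,3\}=\{1,3\}$, so $\sigma$ fixes $1$, $2$ and $3$. Finally, $u_3$ forces $\sigma(i)\leq i$ for all $i\geq4$. Thus $\sigma=1$.
\end{proof}

\subsection{The saturation theorem}
\begin{thm}\label{t:main}
Let $m\geq5$, and let $\la,\nu$ be partitions with $|\nu|=m|\la|$.

{\rm(1)} If $\langle s_\la^m,s_\nu\rangle=0$, then $a_\mu(N)=0$ for all $\mu\vdash m$ and $N\geq1$.

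{\rm(2)} If $\langle s_\la^m,s_\nu\rangle=1$, then for each $N\geq1$ the only nonzero $a_\mu(N)$ is $a_{(m)}(N)=1$ when $Nr$ is even, and $a_{(1^m)}(N)=1$ when $Nr$ is odd.

{\rm(3)} If $\langle s_\la^m,s_\nu\rangle\geq2$, then $a_\mu(N)\geq d_\mu$ for all $\mu\vdash m$ and all $N\geq2m(m-2)$. More generally, whenever $s_{\nu'}$ occurs in $s_{\la'}^m$,
\begin{align*}
\langle s_\mu\circ s_{N_0\la+\la'},\,s_{N_0\nu+\nu'}\rangle\geq d_\mu\qquad\text{for all }\mu\vdash m.
\end{align*}
\end{thm}
\begin{proof}
Part (1) follows from Proposition \ref{p:hive}(1), and part (2) is Proposition \ref{p:rigid}.

For (3), take $n$ larger than the lengths of $\la'$ and $\nu'$ as well. Apply Proposition \ref{p:delta} to a nonzero $g\in M(\la',\nu')$. Then $ug\in M(N_0\la+\la',N_0\nu+\nu')$, and $\sigma(ug)$ is nonzero at $x$ exactly when $\sigma=1$. Suppose that $\sum_\sigma c_\sigma\,\sigma(ug)=0$. Applying $\tau^{-1}$ and evaluating at $x$ gives $c_\tau=0$. So the translates of $ug$ span a copy of the regular representation, which proves the general statement. The first statement is the case $(\la',\nu')=(N-N_0)(\la,\nu)$.
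\end{proof}

The three cases correspond to the hive polytope $H$ being empty, a point, or of positive dimension. As in \cite{MNS}, linear programming distinguishes them in time polynomial in $m$ and the binary length of $\la,\nu$. Thus \eqref{e:main} is a polynomial time criterion.

\begin{cor}\label{c:sandwich}
If $m\geq5$ and $c(1)\geq2$, then for all $\mu\vdash m$ and $N\geq2N_0$,
\begin{align}\label{e:sandwich}
\frac{d_\mu}{m!}\,c(N-2N_0)\leq a_\mu(N)\leq\frac{d_\mu}{m!}\,c(N+2N_0).
\end{align}
In particular, $a_\mu(N)=\frac{d_\mu}{m!}\,c(N)\,(1+O(1/N))$ as $N\to\infty$.
\end{cor}
\begin{proof}
Take $u$ and $x$ as in Proposition \ref{p:delta}. At $x$, the matrix $(\tau\sigma u)_{\tau,\sigma\in\Sm}$ has exactly one nonzero entry in each row and column. So its determinant is a nonzero polynomial. It follows that the two $\Sm$-equivariant maps
\begin{align*}
\C[\Sm]\otimes M_{N-N_0}^{\Sm}&\to M_N,&\sigma\otimes g&\mapsto(\sigma u)g&&(N\geq N_0),\\
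M_N&\to\C[\Sm]\otimes M_{N+N_0}^{\Sm},&g&\mapsto\sum_\sigma\sigma\otimes\sum_\tau(\tau\sigma u)(\tau g)&&(N\geq0)
\end{align*}
are injective. Comparing multiplicities and dimensions, we get in the respective ranges
\begin{gather*}
d_\mu\,a_{(m)}(N-N_0)\leq a_\mu(N)\leq d_\mu\,a_{(m)}(N+N_0),\\
m!\,a_{(m)}(N-N_0)\leq c(N)\leq m!\,a_{(m)}(N+N_0).
\end{gather*}
Combining the two lines gives \eqref{e:sandwich}. The last statement holds because $c(N)$ is a polynomial in $N$ \cite{DW2}.
\end{proof}

\begin{exmp}\label{x:sharp}
Let $\la=(1)$ and $\nu=(m-1,1)$, so that $c(1)=m-1$. Then $M_N$ is the space of translation invariant homogeneous polynomials of degree $N$ in $z_1,\dots,z_m$. An alternating polynomial is the Vandermonde determinant times a symmetric one. Hence
\begin{align*}
\sum_{N\geq0}a_{(1^m)}(N)\,t^N=\frac{t^{\binom m2}}{(1-t^2)(1-t^3)\cdots(1-t^m)}.
\end{align*}
In particular $a_{(1^m)}(N)=0$ for $N=\binom m2+1$. So the bound $2m(m-2)$ cannot be replaced by a number below $\binom m2+2$, and it is within a factor $4$ of the best possible.
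\end{exmp}

\begin{exmp}
Theorem \ref{t:main}(3) fails for $m=4$. For $\la=(1)$ and $\nu=(2,2)$ we have $M_N=\operatorname{Sym}^NM_1$, and the Klein four-group acts trivially on $M_1$. Thus $c(1)=2$, but $a_{(3,1)}(N)=0$ for all $N$.
\end{exmp}

\begin{rem}
When $c(1)\geq2$ and $N<N_0$, our results do not decide the positivity of an individual $a_\mu(N)$; in that range we have only Theorem \ref{t:faithful} and its consequences. We do not know whether $\binom m2+2$ is the exact threshold in Theorem \ref{t:main}(3). Nor do we know whether, for fixed $m\geq5$, a sufficiently large value of $c(1)$ forces $a_\mu(1)>0$ for all $\mu$.
\end{rem}

\section{Appendix}
\noindent{\em Proof of Lemma \ref{l:fund}.} Put $\ga_{(j,0)}=0$ and $\ga_{(j,n)}=\ga_o$. The inequalities $(\ga,\epsilon_{(j,k)})\leq0$ say that $\ga_{(j,0)},\dots,\ga_{(j,n)}$ is a convex sequence. Its terms are nonnegative integers, so it is strictly increasing from its last zero onward.

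The hypothesis gives $q(\ga)\leq0$, so the support of $\ga$ is not contained in a path. Hence $\ga$ is nonzero on one of the arms $1,\dots,m$, and by symmetry on all of them. Therefore $\ga_o>\ga_{(j,n-1)}\geq1$ for $1\leq j\leq m$.

The vector $\ga$ lies in the fundamental region. Suppose that $\ga\notin\Sigma_0$. By \cite[Thm.~8.1]{CB}, applied with parameter $0$ to the support of $\ga$, one of the following three cases occurs. In them $\delta$ denotes the minimal positive imaginary root of an extended Dynkin diagram.

{\bf Case 1:} The support is an extended Dynkin diagram, and $\ga=k\delta$ with $k\geq2$. Then $\theta\cdot\delta=0$ and $p(\ga)=1<k\,p(\delta)$. This contradicts $\ga\in\Sigma_\theta$, by Proposition \ref{p:CB}(1).

{\bf Case 2:} The support splits into two parts joined by a single edge, and $\ga$ equals $1$ at both ends of this edge. This contradicts the strict increase along the arms.

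{\bf Case 3:} The support splits into two parts $J$ and $K$ joined by a single edge. Here $K$ is an extended Dynkin diagram, the end of the edge in $K$ is a vertex where $\delta=1$, the value of $\ga$ at the other end is $1$, and $\ga|_K=k\delta$ with $k\geq2$.

Since $K$ lies in a star, $o$ is its branch vertex and $\delta_o\geq2$. So the joining edge does not end at $o$, and $K$ contains all the vertices $(j,n-1)$ with $1\leq j\leq m$. This forces $m=4$ and $K=\widetilde D_4$. In particular $K$ is $\Sm$-invariant, and the joining edge starts at one of its four leaves. The four translates of this edge then all join $K$ to $J$, a contradiction.

Hence $\ga\in\Sigma_0$. \hfill$\Box$

\end{document}
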